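\documentclass[11pt]{amsart}
\usepackage[letterpaper,hmargin=1.3in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\p}{\mathbf p}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Current Groups and the Relativistic Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in space dimension $d\geq2$ the group $Map(\R^d,G)$ of fixed time gauge transformations cannot act unitarily and locally in the vacuum Hilbert space of a relativistic quantum field theory with a charged pointlike field. The interaction is arbitrary, and central as well as local abelian extensions of the group are allowed. We also prove a universal lower bound at high energies for the level of a non-abelian current. In particular its Schwinger term is always infinite.
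\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the question whether the vacuum representations of loop groups have an analogue in higher dimensions. In one space dimension a compact symmetry group $G$ of a quantum field theory typically extends to the group of $G$-valued functions on space. A central extension of this group acts in the vacuum Hilbert space, and its Lie algebra is the equal time current algebra, \cite{PS}.

In space dimension $d\geq2$ the situation is understood for free fermions in an external field. The off-diagonal blocks of a gauge transformation lie in a higher Schatten class, but they are not Hilbert-Schmidt as unitary implementation would require, \cite{SS}. One obtains instead an action of an abelian extension on a bundle of Fock spaces, \cite{MR}, or by sesquilinear forms, \cite{La}. The universal extension of this kind has no faithful separable unitary representation, \cite{Pi}. Hekmati and Mickelsson \cite{HM} reproduced the difficulty on the circle, using loops of fractional order $q<\frac12$, and conjectured that the resulting highest weight modules are not unitarizable.

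All this depends on a one-particle polarization, and leaves open whether an interaction could restore the single Hilbert space. The field theory of currents \cite{Su} and the algebra of fields \cite{LWZ} postulate equal time current algebras with finite Schwinger terms. There is no purely group theoretic objection, since $Map(\R^d,G)$ has many unitary representations, \cite{GGV}. Under the split property one can even implement a symmetry inside a ball while doing nothing outside a larger ball, \cite{BDL}. On the negative side, the theorems of Powers and Baumann \cite{Po}, \cite{Ba} assume canonical (anti)commutation relations. The localization theorem of Janssens and Neeb \cite{JN} assumes that time evolution acts on the gauge group by a geometric flow, which is not the case on a fixed time surface.

Here we show that no interaction helps. We work with a Poincar\'e covariant net of local algebras having the Bisognano-Wichmann property. Our main result, Theorem \ref{main}, says that \emph{if $d\geq2$ and an unbroken internal symmetry extends to unitarily implemented local gauge transformations, then every pointlike field is neutral.} In a theory generated by Wightman fields the symmetry is therefore trivial. We assume neither continuity nor a group law for the implementers, so the form of the extension plays no role. For semisimple $G$ no other fields are needed if the vacuum is in the domain of the generators, because the currents are themselves charged.

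The proof replaces the Hilbert-Schmidt condition by a short distance argument. From a gauge transformation with linear phase and a rotation we build an automorphism $\beta$. On a region of size $\tau$, even $1/\tau$ iterations of $\beta$ hardly change the vacuum. By modular theory these iterates then almost commute with translations. But they shift the momentum of a charge by an amount of order $1/\tau$, so bounded charged operators are uncorrelated at short distances. To pass from bounded operators to fields, one has to exclude that the two-point function of a field comes from very large values taken with very small probability. We prove this from positivity of the energy and locality, without assumptions on the scaling limit.

The same estimate settles the question for the Lie algebra of conserved currents. The spectral function of a non-abelian current defines a level $k(M)$ depending on the energy $M$. We show that $k(M)$ eventually exceeds a positive constant which does not depend on the theory. This is a higher dimensional form of the inequality $k\geq1$ for affine Lie algebras. In $d=3$ it is a rigorous version of the high energy behaviour expected since the work of Bjorken \cite{Bj}. For conformal theories with a charged scalar of given dimension, numerical bounds of this type are known, \cite{PSV}.

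The plan is the following. Section 2 contains the definitions. In Section 3 we state the approximation theorem for fields, which is proved in the Appendix. The automorphism $\beta$ is studied in Section 4 and the main theorem is proved in Section 5. The last section deals with the level and the Schwinger term.

\section{Gauge actions on local algebras}

Throughout, $d\geq2$ and points of $\R^{1+d}$ are written $x=(t,\x)$. Let $O_r=\{|t|+|\x|<r\}$, let $W=\{x_1>|t|\}$, and let $\Lambda(z)$ be the boost with $\Lambda(z)e_1=e_0\sinh z+e_1\cosh z$. A \emph{theory} consists of a Hilbert space $\mathcal H$, a unit vector $\Omega$, von Neumann algebras $\F(O)$ increasing with the double cone $O$, and a continuous unitary representation $U$ of the spin cover of the connected Poincar\'e group. They satisfy the following standard axioms.

\begin{enumerate}
\item[(A1)] $U$ fixes $\Omega$ and acts geometrically on the $\F(O)$. The translations are $U(x)=e^{i(tH-\x\cdot\mathbf P)}$ with $H\geq|\mathbf P|$. As $|\x|\to\infty$, $U(\x)$ tends weakly to the projection onto $\Omega$.
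\item[(A2)] The rotation $\Gamma$ by $2\pi$ defines a grading. Homogeneous operators in spacelike separated regions anticommute if both are odd, and commute otherwise.
\item[(A3)] $\Omega$ is cyclic and separating for each $\F(O)$.
\item[(A4)] The modular operator and conjugation of $\M=\bigvee_{O\subset W}\F(O)$ and $\Omega$ satisfy
\[\Delta^{is}=U(\Lambda(-2\pi s)),\quad JU(x)J=U(\iota x),\quad J\F(O)J=Z\F(\iota O)Z^*,\]
where $\iota$ changes the signs of $t$ and $x_1$, and $Z=(1+i\Gamma)/(1+i)$.
\end{enumerate}

Axiom (A4) is the property established in \cite{BW} for nets generated by finite component Wightman fields. We write $\omega=\la\Omega,\cdot\,\Omega\ra$, $T_x=\Ad U(x)$ and $\F_r=\F(O_r)$. For an open ball $B\subset\R^d$, the algebra of the double cone with base $\{0\}\times B$ is denoted by $\F(B)$. The rescaled net $O\mapsto\F(\tau O)$ is again a theory. Thus an estimate with constants independent of the theory holds at every scale.

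Let $G$ be a compact connected Lie group. An \emph{internal symmetry} is a continuous unitary representation $V$ of $G$ which fixes $\Omega$ and commutes with $U$, such that $\gamma_g=\Ad V(g)$ preserves each $\F(O)$. By $Map(\R^d,G)$ we mean the group of smooth maps with compact support.

\begin{definition}\label{gauge}
A gauge action extending $V$ assigns to each $g\in Map(\R^d,G)$ an even unitary $\pi(g)$, such that $\alpha_g=\Ad\pi(g)$ has the following properties for all balls $B$.
\begin{enumerate}
\item[(a)] $\alpha_g(\F(B))=\F(B)$.
\item[(b)] $T_\x\alpha_gT_{-\x}=\alpha_{g(\cdot-\x)}$.
\item[(c)] If $g'=g_1gg_2$ near $\overline B$, with constants $g_1,g_2\in G$, then $\alpha_{g'}=\gamma_{g_1}\alpha_g\gamma_{g_2}$ on $\F(B)$.
\end{enumerate}
\end{definition}

\begin{remark}\rm
These conditions hold if the $\F(B)$ are generated by time zero fields on which $\pi(g)$ implements the usual gauge transformation. They also hold for a translation covariant projective representation by even unitaries with the following two properties: $\pi(g)\in\F(B)$ if $g$ is supported in $B$, and $\alpha_g=\gamma_{g_0}$ on $\F(B)$ if $g$ equals the constant $g_0$ near $\overline B$. Here we suppose, as usual, that $\F(B)$ is generated by the $\F(B_0)$ with $\overline B_0\subset B$. Indeed, write $g=g'g''$ with $g'$ supported in $B$ and $g''=1$ near $\overline B_0$. Then $\alpha_g(\F(B_0))\subset\F(B)$, which gives (a), and (c) follows from the group law.

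The definition itself only involves products with constants. It therefore admits operator valued cocycles which are local and are trivial where one argument is constant, like those of Mickelsson-Faddeev type.
\end{remark}

Let $K_r$ be the real subspace obtained by closing $\{a\Omega\mid a=a^*\in\F_r\}$.

\begin{definition}
A pointlike field is an $\mathcal H$-valued distribution $\xi$ on $C_c^\infty(\R^{1+d})$ such that $U(x)\xi(f)=\xi(f(\cdot-x))$, and $\xi(f)\in K_r$ whenever $f$ is real and supported in $O_r$. It is neutral if its values are fixed by $V$.
\end{definition}

When speaking of a hermitian Wightman field $\phi$ we always assume that the closure of $\phi(f)$ is affiliated with $\F(O)$ for $f$ supported in $O$. Then $\xi(f)=\phi(f)\Omega$ is a pointlike field. This is because $K_r$ consists of the vectors $\zeta$ for which $\la b\Omega,\zeta\ra$ is real for all self-adjoint $b\in\F_r'$, \cite{RvD}.

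\section{Approximation by bounded operators}

Two elementary estimates will be used to pass from spacelike correlations to low energies.

\begin{lemma}\label{tools}
{\rm(i)} Let $F$ be holomorphic in the upper half plane and continuous up to the boundary. If $|F|\leq1$ and $\frac12\int_{-1}^1|F|^2dt\leq\delta$, then $|F(iL)|\leq\delta^{1/(2\pi L)}$ for $L\geq1$.

{\rm(ii)} For $\eta\in\mathcal H$, $L>0$ and $\y\neq0$,
\[\|e^{-LH}\eta\|^2\leq2\,|\la\eta,e^{-2LH}U(\y)\eta\ra|+3e^{-2L/|\y|}\|\eta\|^2 .\]
\end{lemma}
\begin{proof}
The function $\log|F|\leq0$ is subharmonic and the Poisson kernel at $iL$ is at least $1/(2\pi L)$ on $[-1,1]$. By Jensen's inequality $\int_{-1}^1\log|F|\,dt\leq\log\delta$, which gives (i). For (ii), note that on the forward cone $1-2\cos(\p\cdot\y)$ is at most $3$, and is negative if $p_0\leq1/|\y|$.
\end{proof}

A vector in $K_\tau$ is by definition a limit of vectors $b\Omega$ with $b\in\F_\tau$. For its low energy part the norm of $b$ can be controlled universally.

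\begin{theorem}\label{approx}
For every $N\geq1$ there is $L_0=L_0(N,d)$ such that the following holds for $L\geq L_0$ and $\tau>0$. If $\zeta\in K_\tau$ is homogeneous and $\|\zeta\|\leq1$, there is $b\in\F_\tau$ of the same parity with
\[\|b\|\leq e^{L^3},\qquad\|b\Omega\|\leq1,\qquad\|e^{-L\tau H}(\zeta-b\Omega)\|\leq L^{-N}.\]
\end{theorem}

\noindent The proof does not use (A4) and is given in the Appendix. From now on $h\geq0$ is a fixed smooth function supported in $O_1$ with integral one.

\section{Gauge transformations at short distances}

We first show that at low energies a localized vector is nearly Lorentz invariant. Let $\Pi_E$ and $\Pi'_E$ be the spectral projections for $H\leq E$ and for $|P_2|\leq E$. The continuation in the rapidity used below is familiar from form factors in two space-time dimensions.

\begin{lemma}\label{boost}
Let $c\in\F_r$ be even and self-adjoint, and $\eta=c\Omega$. For real $s$,
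\[\|\Pi_E(U(\Lambda(s))-1)\eta\|\leq C_s\,rE\,\|\Pi'_E\eta\| .\]
\end{lemma}
\begin{proof}
By scaling take $r=1$. Put $\eta_\pm=\Pi'_EU(\pm e_1)\eta$. We have $T_{e_1}(c)\in\M$ and $T_{-e_1}(c)\in\M'$, and $\Pi'_E$ commutes with $\Delta$ and $J$. Hence $\Delta^{\pm1/2}\eta_\pm=J\eta_\pm$. For real $z$,
\[F(z):=\Pi_EU(\Lambda(z))\eta=\Pi_EU(\mp\Lambda(z)e_1)\,\Delta^{-iz/2\pi}\eta_\pm .\]
Since $\Pi_EU(x)$ is entire in $x$, this formula continues $F$ to the strips $0\leq\pm\operatorname{Im}z\leq\pi$, where
\[\|F(z)\|\leq\exp\big(2Ee^{|\operatorname{Re}z|}\big)\,\|\Pi'_E\eta\| .\]
By (A4), both $F(s+i\pi)$ and $F(s-i\pi)$ equal $\Pi_EU(\Lambda(s))J\eta$. Thus $F$ extends to an entire function of period $2\pi i$, say $F(z)=\sum_nF_ne^{nz}$. For $E\leq1$, Cauchy's estimate on the lines $|\operatorname{Re}z|=\log(1/E)$ gives $\|F_n\|\leq e^2E^{|n|}\|\Pi'_E\eta\|$. This proves the claim for $E\leq\frac12e^{-|s|}$. For larger $E$ it follows from $\|F(s)\|\leq\|\Pi'_E\eta\|$.
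\end{proof}

The next lemma is a form of the cluster estimate of Araki, Hepp and Ruelle, \cite{AHR}.

\begin{lemma}\label{cluster}
With $c$ and $\eta$ as above and $|\x|\geq4r$,
\[|\la\eta,U(\x)\eta\ra|\leq C\la\eta,(1+|\x|H)^{-4}\eta\ra .\]
\end{lemma}
\begin{proof}
Let $\mu$ be the energy-momentum distribution of $\eta$. By locality $\la\eta,U(t,\x)\eta\ra$ is real for $|t|\leq|\x|/2$. The part odd in $t$ of its imaginary part is $\int\sin(tp_0)\cos(\p\cdot\x)\,d\mu$, which therefore vanishes there. Let $\chi$ be a smooth even function supported in $[-\frac12,\frac12]$ and equal to $1$ near $0$. Then
\[w(\lambda)=\int\chi(t)\frac{\sin\lambda t}{\pi t}\,dt\]
satisfies $|1-w(\lambda)|\leq C(1+\lambda)^{-4}$ for $\lambda\geq0$. The integrals over $|t|>\epsilon$ are bounded uniformly in $\epsilon$ and $\lambda$, so $\int w(|\x|p_0)\cos(\p\cdot\x)\,d\mu=0$. Subtract this from $\la\eta,U(\x)\eta\ra=\int\cos(\p\cdot\x)\,d\mu$.
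\end{proof}

\begin{proposition}\label{spin}
Let $\Lambda\in SO_0(1,d)$, let $c\in\F_\tau$ be even and self-adjoint, and put $\eta=(U(\Lambda)-1)c\Omega$. Then
\[\|\Pi_E\eta\|^2\leq C_\Lambda(\tau E)^3\|c\|^2,\qquad|\la\eta,U(\x)\eta\ra|\leq C_\Lambda(1+|\x|/\tau)^{-3}\|c\|^2 .\]
\end{proposition}
\begin{proof}
Take $\tau=1$ and $\|c\|=1$. For $d\geq2$ the group $SO_0(1,d)$ is perfect, so the augmentation ideal of its integral group ring equals its own square. The group is also generated by boosts. Hence $\Lambda-1$ is a finite linear combination of products $(\Lambda_1-1)(\Lambda_2-1)\Lambda_3$ in which $\Lambda_1$ and $\Lambda_2$ are boosts.

Put $\eta'=(U(\Lambda_2)-1)U(\Lambda_3)c\Omega$. Lemma \ref{boost}, applied in the direction of $\Lambda_2$, gives $\|\Pi_E\eta'\|^2\leq CE^2$. By Lemma \ref{cluster}, $|\la\eta',U(\x)\eta'\ra|\leq C(1+|\x|)^{-2}$. This is integrable along lines, so each component of $\mathbf P$ has a bounded spectral density in $\eta'$. In particular $\|\Pi'_E\eta'\|^2\leq CE$ for any choice of axes. A second use of Lemma \ref{boost} yields $\|\Pi_E(U(\Lambda_1)-1)\eta'\|^2\leq CE^3$. This proves the first estimate, and the second follows by Lemma \ref{cluster}.
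\end{proof}

Suppose now that a gauge action is given. Fix a circle subgroup $s\mapsto\exp(sX)$ of period $2\pi$ and write $\gamma_s$ for its action. Define an automorphism $\alpha$ of $\bigcup_B\F(B)$ by setting $\alpha=\alpha_g$ on $\F(B)$, where $g(\x)=\exp(x_1X)$ near $\overline B$. By Definition \ref{gauge} it is well defined, commutes with $\gamma_s$, and satisfies $\alpha T_\x=T_\x\gamma_{x_1}\alpha$. Let $R$ be the automorphism given by a rotation through $\pi$ in the $(x_1,x_2)$ plane, and put
\[\beta=\alpha R\alpha^{-1}R^{-1}.\]
Then $\beta$ preserves every $\F(B)$ and is unitarily implemented on it. It commutes with $\gamma_s$ and with the grading, and
\begin{equation}\label{dipole}
\beta^nT_\x=T_\x\,\gamma_{2nx_1}\,\beta^n .
\end{equation}

\begin{proposition}\label{invariance}
For every $\kappa>0$,
\[\lim_{\tau\to0}\ \max_{0\leq n\leq\kappa/\tau}\big\|(\omega\circ\beta^n-\omega)|_{\F_\tau}\big\|=0 .\]
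\end{proposition}
\begin{proof}
Both states are invariant under $\gamma_s$ and the grading. It is therefore enough to prove $\omega(\beta^na-a)\to0$ for arbitrary choices of $n\leq\kappa/\tau$ and of even, $\gamma_s$-invariant, self-adjoint $a$ in the unit ball of $\F_\tau$. Put $c=\sum_{j=0}^{n-1}\beta^ja$ and $c'=\alpha^{-1}R^{-1}c$. These operators lie in $\F_\tau$, have norm at most $\kappa/\tau$, and
\[\beta^na-a=(\beta-1)c=\alpha(R-1)c'+(R^{-1}-1)c .\]
Let $[b]$ denote the average of $T_\x(b)$ over $|\x|<1$. For $\tau\leq1$ the operators $Y_\tau=[(R^{-1}-1)c]$ and $Y'_\tau=[(R-1)c']$ are self-adjoint elements of $\F_2$. By Proposition \ref{spin},
\[\|Y_\tau\Omega\|^2\leq\frac C{\tau^2}\int_{|\x|<2}(1+|\x|/\tau)^{-3}d\x\leq C',\qquad\|\Pi_EY_\tau\Omega\|^2\leq C\tau E^3,\]
where the first bound uses $d\geq2$. Hence $Y_\tau\Omega\to0$ weakly, and likewise $Y'_\tau\Omega\to0$.

Let the unitary $u$ implement $\alpha$ on $\F_2$. On $\gamma_s$-invariant operators $\alpha$ commutes with $T_\x$, so
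\[[\beta^na-a]=uY'_\tau u^*+Y_\tau .\]
For $b\in\F_2'$ we have $\la ub\Omega,uY'_\tau u^*\Omega\ra=\la Y'_\tau\Omega,b^*u^*\Omega\ra\to0$. The vectors $ub\Omega$ are dense and $[\beta^na-a]$ has norm at most $2$. Thus $[\beta^na-a]\Omega\to0$ weakly. Its inner product with $\Omega$ is $\omega(\beta^na-a)$.
\end{proof}

\section{Modular theory and the group $Map(\R^d,G)$}

An automorphism preserving a faithful normal state commutes with the modular group. We need an asymptotic version of this fact, which we formulate in the spirit of the scaling algebras of \cite{BV}.

Let $\tau\to0$ along a sequence, and let $\theta=\beta^{n}$ with $0\leq n=n(\tau)\leq\kappa/\tau$. We say that $a=(a_\tau)$ is \emph{localized in} $O$ if it is a bounded sequence of homogeneous operators $a_\tau\in\F(\tau O)$. The index $\tau$ is suppressed, and $\approx$ means that the difference tends to zero. If $a$ and $b$ are localized in bounded regions, Proposition \ref{invariance} gives
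\begin{equation}\label{move}
\omega(a\,\theta(b))\approx\omega(\theta^{-1}(a)\,b),\qquad\omega(\theta(b)\,a)\approx\omega(b\,\theta^{-1}(a)).
\end{equation}

\begin{lemma}\label{modular}
Let $y\in\R$ and let $\sigma_s$ be the group of boosts which is the modular group of the wedge $W+\tau ye_1$. Let $a$ and $b$ be localized in double cones with closures in $-W+ye_1$ and $W+ye_1$ respectively. Then for every real $s$,
\[\omega\big(\sigma_s(a)\,\theta(\sigma_sb)\big)\approx\omega(a\,\theta(b)).\]
\end{lemma}
\begin{proof}
In this proof $\M$ and $\Delta$ refer to the translated wedge. Each compact subset of one of the two wedges lies in a double cone which is based on a ball at time zero and is contained in that wedge. Hence $\theta$ and $\theta^{-1}$ preserve localization in either wedge. By (A4) there is $\bar a$, localized in the reflected double cone, with $\|\bar a\|=\|a\|$ and $a^*\Omega=\Delta^{1/2}\bar a^*\Omega$. Consider the uniformly bounded functions on $\R^2$
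\begin{gather*}
F(s,t)=\omega\big(\sigma_s(a)\,\theta(\sigma_tb)\big),\\
A(s,t)=\omega\big(\sigma_s(\bar a)\,\theta(\sigma_tb)\big),\qquad B(s,t)=\omega\big(\theta(\sigma_tb)\,\sigma_s(\bar a)\big).
\end{gather*}
By the KMS condition $A$ has a uniformly bounded continuation to $0\leq\operatorname{Im}s\leq1$, with
\[F(s,t)=A(s+\tfrac i2,t),\qquad B(s,t)=A(s+i,t).\]
In particular $F$ is uniformly Lipschitz in $s$.

Let $\tilde F,\tilde A,\tilde B$ be obtained by moving $\theta$ to the other factor as in \eqref{move}. They differ from $F,A,B$ by functions tending to zero locally uniformly. Now the KMS condition gives $\tilde A(s,t)=\tilde B(s,t+i)$. Moreover $\tilde F(s,t)=\omega(\sigma_{-t}(\theta^{-1}\sigma_sa)\,b)$ is uniformly Lipschitz in $t$, for the same reason as $F$ is in $s$.

Thus every subsequence has a further subsequence along which $F\to F_\infty$ locally uniformly, while $A\to A_\infty$ and $B\to B_\infty$ weak$^*$ in $L^\infty(\R^2)$. Expand in the exponentials $e^{-i(s\lambda+t\mu)}$. The imaginary shifts become multiplications of the Fourier transforms. Tested against $C_c^\infty(\R^2)$, these relations pass to the limit:
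\[\hat F_\infty=e^{\lambda/2}\hat A_\infty,\qquad\hat B_\infty=e^\lambda\hat A_\infty,\qquad\hat A_\infty=e^\mu\hat B_\infty .\]
So $(e^{\lambda+\mu}-1)\hat F_\infty=0$. As $(e^z-1)/z$ is smooth and has no real zeros, $(\lambda+\mu)\hat F_\infty=0$. Therefore $F_\infty(s,s)=F_\infty(0,0)$.
\end{proof}

An operator $b$ has charge $q\in\mathbb Z$ if $\gamma_s(b)=e^{iqs}b$. Let $V_q$ be the projection onto the vectors of charge $q$.

\begin{proposition}\label{charged}
Let $q\neq0$ and $N\geq1$. For every sufficiently large $L$ there is $\tau_0>0$ such that
\[\|e^{-L\tau H}V_q\zeta\|\leq2L^{-N}\|\zeta\|\]
for all $\tau<\tau_0$ and all homogeneous $\zeta\in K_\tau$.
\end{proposition}
\begin{proof}
A boost of $W+e_1$ with rapidity $-z$, followed by a boost of $W$ with rapidity $z$, is the translation by $\Lambda(z)e_1-e_1$. Doing this for $z$ and $-z$, where $\cosh z=\frac32$, we write the translation by $e_1$ as a product of four boosts. Let $a$ and $b$ be localized in $O_2-De_1$ and $O_2+De_1$. If $D$ is a large enough absolute constant, Lemma \ref{modular} applies at each of the four steps and gives
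\[\omega\big(T_{\tau e_1}(a)\,\theta(T_{\tau e_1}b)\big)\approx\omega(a\,\theta(b)).\]
If $b$ has charge $q$, the left side equals $e^{2iqn\tau}\omega(a\,\theta(b))$ by \eqref{dipole}. Choose $n=\lfloor\pi/(2|q|\tau)\rfloor$. The phase tends to $-1$, so $\omega(a\,\theta(b))\to0$. We may replace $a$ by $\theta(a)$, which has the same localization. By \eqref{move} we conclude that
\begin{equation}\label{uncorrelated}
\omega(ab)\to0 .
\end{equation}
Since the sequences were arbitrary, the convergence is uniform on norm bounded sets.

Now let $\|\zeta\|\leq1$, take $b$ from Theorem \ref{approx}, and let $b_q$ be its Fourier component of charge $q$. Then $\|b_q\|\leq e^{L^3}$, and $b_q\Omega=V_qb\Omega$ has norm at most one. Applying \eqref{uncorrelated} to translates of $b_q^*$ and $b_q$ we find, for fixed $L$ and uniformly in $\zeta$,
\[\sup_{|t|\leq1}|\la b_q\Omega,U(\tau t,2D\tau e_1)b_q\Omega\ra|\to0 .\]
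The two parts of Lemma \ref{tools} give $\|e^{-L\tau H}b_q\Omega\|^2\leq o(1)+3e^{-L/D}$. For large $L$ this is eventually less than $L^{-2N}$. Finally $\|e^{-L\tau H}(V_q\zeta-b_q\Omega)\|\leq L^{-N}$.
\end{proof}

\begin{theorem}\label{main}
Let $d\geq2$. If an internal symmetry $V$ of a theory extends to a gauge action, then every pointlike field is neutral.
\end{theorem}
\begin{proof}
Suppose that $\xi$ is not neutral. Circle subgroups generate $G$, so $(V_q+V_{-q})\xi\neq0$ for some circle and some $q\neq0$. The operators
\[V_q+V_{-q}=\frac1\pi\int_0^{2\pi}\cos(qs)\,V(\exp sX)\,ds\]
and $\Gamma$ preserve $K_r$ and commute with translations. We may thus assume that $\xi\neq0$ is homogeneous and equal to $(V_q+V_{-q})\xi$.

By the Bochner-Schwartz theorem $\|\xi(f)\|^2=\int|\hat f|^2d\nu$, where $\nu\neq0$ is a tempered measure on the forward cone. Put $v(M)=\nu\{p_0\leq M\}$ and choose $N\geq1$ with $M^{-N}v(M)\to0$. There are then arbitrarily large $M$ such that $v(M)>0$ and
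\[v(M')\leq2(M'/M)^Nv(M)\quad\text{for all }M'\geq M .\]
For such $M$ and $L\geq1$ let $\tau=1/(LM)$ and $\zeta=\xi(\tau^{-1-d}h(\cdot/\tau))\in K_\tau$. The function $\hat h$ decreases rapidly, and $|\hat h(p)|\geq\frac12$ for $|\p|\leq p_0\leq1$. Hence
\[\|\zeta\|^2\leq CL^Nv(M),\qquad\|e^{-L\tau H}\zeta\|^2\geq\tfrac14e^{-2}v(M),\]
with $C$ independent of $L$ and $M$. Fix a large $L$ and take $M$ so large that Proposition \ref{charged} applies for $\pm q$. We get $\frac14e^{-2}\leq16CL^{-N}$, which is false for large $L$.
\end{proof}

\begin{corollary}\label{wightman}
Suppose that $\Omega$ is cyclic for a family of Wightman fields. Then no nontrivial internal symmetry extends to a gauge action.
\end{corollary}
\begin{proof}
By the theorem, $V(g)$ fixes every $\phi(f)\Omega$. Suppose that it fixes a vector $\Psi$ in the Wightman domain. Let $f$ be real and supported in $O$, let $b\in\F(O)'$, and put $b_g=V(g)^*bV(g)\in\F(O)'$. Then
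\[\la b\Omega,V(g)\phi(f)\Psi\ra=\la b_g\phi(f)\Omega,\Psi\ra=\la b\phi(f)\Omega,\Psi\ra=\la b\Omega,\phi(f)\Psi\ra .\]
So $V(g)$ fixes $\phi(f)\Psi$. By induction $V(g)=1$.
\end{proof}

\begin{corollary}\label{semisimple}
Let $G$ be semisimple with Lie algebra $\mathfrak g$. Suppose that a gauge action satisfies $\pi(\exp f)=e^{iS(f)}$ up to phases, where $S(f)$ is self-adjoint and is affiliated with $\F(B)$ for $f\in C_c^\infty(B,\mathfrak g)$. Suppose that $f\mapsto S(f)\Omega$ is defined, linear, continuous, and equivariant under space translations and $G$. Then $S=0$ and $V$ is trivial.
\end{corollary}
\begin{proof}
For $X\in\mathfrak g$, the formula $\xi(F)=\int e^{itH}S(F(t,\cdot)X)\Omega\,dt$ for real $F$ defines a pointlike field. It is neutral, so $S(f)\Omega$ is fixed by $V$, and $S([Y,f])\Omega=0$ for $Y\in\mathfrak g$. Since $[\mathfrak g,\mathfrak g]=\mathfrak g$ and $\Omega$ is separating, $S=0$. Property (c) then shows that $V$ is trivial.
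\end{proof}

\begin{remark}\rm
For $G=U(1)$ one cannot omit the fields from Corollary \ref{wightman}. Take the tensor product of a free complex scalar field and a free massless real field $\varphi$. Keep only the local operators on which the phase rotation by $s$ agrees with the shift $\varphi\mapsto\varphi+s$. Then $\pi(e^{if})=e^{i\dot\varphi(0,f)}$ is a gauge action. The charged operators contain factors like $e^{i\varphi}$, which is not a distribution for $d\geq2$. We do not know whether a semisimple example exists outside the hypotheses of the two corollaries. Also, the theorem does not apply to gauge theories whose charged fields are nonlocal.
\end{remark}

\section{The level and the Schwinger term}

In this section we use neither (A4) nor a representation $V$, so the symmetry may be spontaneously broken. Every compact non-abelian Lie algebra contains $\mathfrak{su}(2)$, and it suffices to treat that case.

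Let $j^a_\mu$, $a=1,2,3$, be conserved hermitian Wightman vector fields. Fix a real test function $\chi(x)=\chi_0(t)\chi_1(\x)$. Here $\chi_0$ has integral one and support in $[-1,1]$, while $\chi_1$ equals $1$ for $|\x|\leq3$ and $0$ for $|\x|\geq4$. We assume only that the charges rotate the currents,
\begin{equation}\label{ward}
\big[j^a_0(r^{-1}\chi(\cdot/r)),\,j^b_0(f)\big]=i\epsilon^{abc}j^c_0(f)\quad\text{for $f$ supported in $O_r$.}
\end{equation}
The K\"all\'en-Lehmann representation reads
\begin{equation}\label{KL}
\sum_a\|j^a_0(f)\Omega\|^2=\int d\rho(m)\int|\hat f(p)|^2\,\frac{|\p|^2d\p}{2p_0},\qquad p_0=\sqrt{m^2+|\p|^2},
\end{equation}
where $\rho$ is a positive measure on $[0,\infty)$ which vanishes only if the currents do. Up to normalization, its total mass is the Schwinger term in the vacuum expectation of $[j_0,j_i]$. Fix $n>(d-1)/2$ and define the level at energy $M$ by
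\[k(M)=M^{1-d}I(M),\qquad I(M)=\int\Big(1+\frac{m^2}{M^2}\Big)^{-n}d\rho(m).\]
For $d=1$ this would tend to a fixed multiple of the Kac-Moody level. For $d=3$ and $n=2$ it is a multiple of the Adler function.

\begin{theorem}\label{level}
There is a constant $k_0=k_0(d,n)>0$ such that, for any nonzero currents satisfying \eqref{ward} in any theory, $k(M)>k_0$ for all sufficiently large $M$.
\end{theorem}
\begin{proof}
Let $N=d+3+4n$. We claim that for large $L$ there is $\lambda_0=\lambda_0(L,d,n)>0$ such that
\begin{equation}\label{small}
k(M)\leq\lambda_0\quad\Longrightarrow\quad\rho([0,M/L])\leq CL^{d+1-N}I(M),
\end{equation}
where $C=C(d,n)$. By scaling take $M=1$, and put $\lambda=k(1)$. By \eqref{KL} the vectors $j_0^a(h)\Omega$ and $j_0^a(\chi)\Omega$ have norm at most $C_0\lambda^{1/2}$. Put $\zeta=j_0^c(h)\Omega/(C_0\lambda^{1/2})\in K_1$. By \eqref{ward} and the Cauchy-Schwarz inequality,
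\[|\la b'\Omega,\zeta\ra|\leq2C_0\lambda^{1/2}\|b'\|\quad\text{for }b'\in\F_6' .\]
Take $b$ from Theorem \ref{approx} and let $|\y|=8$. The function $\la b\Omega,e^{izH}U(\y)\zeta\ra$ is bounded by $1$ in the upper half plane, and by $2C_0\lambda^{1/2}e^{L^3}$ on $[-1,1]$. If $\lambda$ is small enough, Lemma \ref{tools}(i) bounds it by $L^{-N}$ at $z=2iL$. Then $|\la\zeta,e^{-2LH}U(\y)\zeta\ra|\leq2L^{-N}$, and Lemma \ref{tools}(ii) gives $\|e^{-LH}\zeta\|^2\leq5L^{-N}$. On the other hand, the region $m,|\p|\leq1/L$ in \eqref{KL} shows that
\[\sum_c\|e^{-LH}j_0^c(h)\Omega\|^2\geq C^{-1}L^{-d-1}\rho([0,1/L]).\]
This proves \eqref{small}.

Put $k_0=L^{-4n}\lambda_0$ and suppose $k(M)\leq k_0$. Since $I(L^2M)\leq L^{4n}I(M)$, we may apply \eqref{small} at the scale $L^2M$. It gives $\rho([0,LM])\leq CL^{-2}I(M)$. Splitting the integral for $I(M/2)$ at $m=LM$, we obtain
\[k(M/2)\leq2^{d-1}\big(CL^{-2}+4^{-n}(1+L^{-2})^n\big)\,k(M).\]
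As $2n>d-1$, we can fix $L$ so that the factor on the right is less than one. The inequality can then be iterated. If $k(M)\leq k_0$ held for arbitrarily large $M$, then $k$ would take arbitrarily small values on $[1,2]$. But there $k\geq2^{1-d}I(1)>0$.
\end{proof}

The power of $M$ in the definition of $k$ is optimal, since $k$ is constant for the current of a free massless multiplet. We make no claim about the best value of $k_0$.

\begin{corollary}
For nonzero currents satisfying \eqref{ward} one has $\int(1+m)^{-1}d\rho=\infty$. The Schwinger term is infinite, and
\[\sum_a\|j_0^a(\delta_\epsilon\otimes f)\Omega\|^2\to\infty\]
for every nonzero $f\in C_c^\infty(\R^d)$ and every smooth approximate identity $\delta_\epsilon$ in time.
\end{corollary}
\begin{proof}
Otherwise $k(M)\leq M^{2-d}\int(M^2+m^2)^{-1/2}d\rho$ would tend to zero. The last statement follows from \eqref{KL} and Fatou's lemma.
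\end{proof}

In particular, the commutation relations of \cite{Su} and \cite{LWZ}, with finite coefficients, have no realization in this framework when $d\geq2$.

\appendix
\section{Proof of Theorem \ref{approx}}

Constants here depend only on $d$, $N$ and fixed test functions. Let $Q\in\F_2$ be an even projection and put $A=\int h(x)T_x(Q)\,dx\in\F_3$. For a unit vector $\Psi$ in the domain of $H$ set
\[E=\la\Psi,H\Psi\ra,\qquad u(x)=\la\Psi,T_x(A)\Psi\ra .\]
Let $\bar u(t,y)$ be the mean of $u(t,\x)$ over the sphere $|\x|=y$. The spectrum condition gives
\begin{equation}\label{shift}
\|(U(x)-1)\Psi\|^2\leq2E\quad\text{for }x\in\overline O_1 .
\end{equation}
We begin with a double commutator argument of the kind used for Bogoliubov's inequality and for the $\nabla\phi$ bounds of constructive field theory. For related infrared estimates see \cite{Bu}.

\begin{lemma}\label{gradient}
For all $t$ and $1\leq y_1<y_2$,
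\[|\bar u(t,y_2)-\bar u(t,y_1)|^2\leq CE\log(y_2/y_1).\]
\end{lemma}
\begin{proof}
Let $H_\pm=H\pm P_j\geq0$ and $X=\int f(\x)T_{(t,\x)}(A)\,d\x$, where $f$ is a real test function. The operator $X$ is norm smooth under translations. By locality $\|[X,[H_\pm,X]]\|\leq C\|f\|_2^2$. Taylor's formula gives
\[0\leq\la e^{iX}\Psi,H_\pm e^{iX}\Psi\ra\leq2E+\int f\,(\partial_t\mp\partial_j)u\,d\x+C\|f\|_2^2 .\]
Optimizing over $f$ and using both signs, we get $\int|\nabla u(t,\x)|^2d\x\leq CE$. The claim follows by the Cauchy-Schwarz inequality, since $y^{1-d}\leq y^{-1}$ for $y\geq1$.
\end{proof}

\begin{lemma}\label{near}
Suppose in addition that $E\leq1$ and $\Psi=c\Omega$, where $c\in\F_r$, $r\geq3$ and $\|c\|\,\|Q\Omega\|\leq e^r$. Then
\[|u(0)-\omega(Q)|\leq C\big(\sqrt{E\log r}+1/r\big).\]
\end{lemma}
\begin{proof}
Let $Y\geq Y_0=256r^6$, $y\in[Y,2Y]$ and $\ell=Y^2/(8r)$. For orthonormal $e,e'\in\R^d$ consider the light ray $x(s)=(s,se+ye')$. For $|s|\leq\ell$,
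\[|\x(s)|-|s|\geq\frac{Y^2}{2\ell+2Y}\geq2r .\]
So $T_{x(s)}(A)$ commutes with $c$, and on this interval $u(x(s))$ equals
\[v(s)=\la c^*c\Omega,U(x(s))A\Omega\ra .\]
The function $v$ is holomorphic and bounded by $e^r$ in the upper half plane. On $[-\ell,\ell]$ it is real and bounded by $1$. The Poisson formula for $\log|v|$ and Schwarz reflection give $|v(s)|\leq\exp(Cr|\operatorname{Im}s|/\ell)$ on the disc $|s|\leq3\ell/4$. By Cauchy's estimate on discs of radius $\ell/(4r)$, we have $|v'|\leq Cr/\ell$ on $[-\ell/2,\ell/2]$.

Take $s=Y^{3/2}\leq\ell/2$ and average over $e,e'$. This yields
\[\big|\bar u(0,y)-\bar u\big(s,\sqrt{s^2+y^2}\big)\big|\leq Cr^2Y^{-1/2}.\]
For $y=Y$ and $y=2Y$, the logarithms of the two radii at time $s$ differ by at most $2/Y$. Lemma \ref{gradient} at time $s$ therefore shows that
\[|\bar u(0,Y)-\bar u(0,2Y)|\leq Cr^2Y^{-1/2}.\]
By (A1), $\bar u(0,Y)\to\omega(Q)$ as $Y\to\infty$. Summing over $Y=2^jY_0$ we obtain $|\bar u(0,Y_0)-\omega(Q)|\leq C/r$. Finally $|\bar u(0,Y_0)-u(0)|\leq C\sqrt{E\log r}$, by Lemma \ref{gradient} at time zero and \eqref{shift}.
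\end{proof}

Next we show that an operator supported on an improbable event creates almost nothing at low energy.

\begin{lemma}\label{rare}
Let $N\geq1$ and let $L$ be large, depending on $N$ and $d$. Let $a\in\F_1$ be self-adjoint with $\|a\|\leq1$. Suppose that $Q_0a=a$ for an even projection $Q_0\in\F_1$ with $\omega(Q_0)\leq p$, where $0<p\leq e^{-L^3}$. Then $\|e^{-LH}a\Omega\|\leq L^{-N}\sqrt p$.
\end{lemma}
\begin{proof}
Note that $\|a\Omega\|\leq\sqrt p$. Put $\eta=e^{-LH}a\Omega$ and suppose $\|\eta\|>L^{-N}\sqrt p$. Write $T_t$ for time translation. Let $\delta=e^{-L^2}$ and let $Q\in\F_2$ be the spectral projection of $\frac12\int_{-1}^1T_t(Q_0)\,dt$ for $(\delta,\infty)$. Then $\omega(Q)\leq p/\delta$.

If $\Phi$ is a unit vector with $Q\Phi=0$, the function $F(z)=p^{-1/2}\la\Phi,e^{izH}a\Omega\ra$ satisfies $|F(t)|\leq\|T_t(Q_0)\Phi\|$. Its mean square on $[-1,1]$ is thus at most $\delta$. By Lemma \ref{tools}(i),
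\begin{equation}\label{inside}
\|(1-Q)\eta\|\leq e^{-L/2\pi}\sqrt p .
\end{equation}
Splitting the spectrum of $H$ at $L^{-1/2}$, we also find $\|H\eta\|\leq2L^{-1/2}\|\eta\|$.

We have $\eta=\int w(t)T_t(a)\Omega\,dt$ with $w(t)=L/(\pi(L^2+t^2))$. Let $r=L^{N+3}$, and let $0\leq\chi\leq1$ be a cutoff as in the proof of Lemma \ref{cluster}. Put
\[c_0=\int\chi(t/r)\,w(t)\,T_t(a)\,dt\in\F_r,\qquad\|c_0\|\leq1 .\]
The function $(1-\chi(\cdot/r))w$ and its derivative have $L^1$ norms at most $CL/r$. Hence $\|(1+H)(c_0\Omega-\eta)\|\leq CL^{-2}\|\eta\|$. For $c=c_0/\|c_0\Omega\|$ and $\Psi=c\Omega$ it follows, using \eqref{inside}, that
\[E\leq CL^{-1/2},\qquad\|(1-Q)\Psi\|\leq CL^{-2},\qquad\|c\|\,\|Q\Omega\|\leq2L^N\delta^{-1/2}\leq e^r .\]
By \eqref{shift}, $u(0)\geq1-CL^{-1/4}$. On the other hand $\omega(Q)\leq e^{L^2-L^3}$, and Lemma \ref{near} gives $|u(0)-\omega(Q)|\leq CL^{-1/4}\sqrt{\log L}$. For large $L$ this is a contradiction.
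\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
By scaling take $\tau=1$. By density it suffices to obtain the bound $\frac12L^{-N}$ for $\zeta=a\Omega$, where $a\in\F_1$ is homogeneous and self-adjoint with $\|a\Omega\|\leq1$.

Let $\lambda_k$ be the least $\lambda\geq0$ with $\omega(1_{|a|>\lambda})\leq2^{-k}$. The decreasing rearrangement of $|a|$ in the state $\omega$ shows that $\sum_k2^{-k-1}\lambda_k^2\leq1$. Put
\[Q_k=1_{|a|>\lambda_k},\qquad a_k=a(Q_k-Q_{k+1}),\qquad w_k=2^{-k/2}\lambda_{k+1}.\]
The $Q_k$ are even, $\|a_k\Omega\|\leq w_k$ and $\sum w_k^2\leq4$. Let $m$ be the least integer with $2^{-m}\leq e^{-L^3}$ and set $b=a(1-Q_m)$. Then $\|b\|\leq\lambda_m\leq e^{L^3}$, $\|b\Omega\|\leq1$, and
\[\eta:=(a-b)\Omega=\sum_{k\geq m}a_k\Omega,\qquad\|\eta\|\leq1 .\]

Fix $\y$ with $|\y|=4$ and let $G_{kl}=\la a_k\Omega,e^{-2LH}U(\y)a_l\Omega\ra$ for $k,l\geq m$. Apply Lemma \ref{rare} to $a_k/\lambda_{k+1}$, omitting terms with $a_k=0$, with $p=2^{-k}$ and exponent $N'=2N+2$. It gives
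\[|G_{kl}|\leq L^{-2N'}w_kw_l .\]
For $x=(t,\y)$ with $|t|\leq1$, locality shows that $Q_kT_x(Q_l)$ is a projection which supports $a_kT_x(a_l)$ on both sides. Therefore
\[|\omega(a_kT_x(a_l))|\leq\lambda_{k+1}\lambda_{l+1}2^{-\max(k,l)}=2^{-|k-l|/2}w_kw_l ,\]
and Lemma \ref{tools}(i) gives
\[|G_{kl}|\leq2^{-|k-l|/(4\pi L)}w_kw_l .\]
Take the geometric mean of the two bounds on $G_{kl}$ and sum by Schur's test. The result is
\[|\la\eta,e^{-2LH}U(\y)\eta\ra|\leq CL^{1-N'}=CL^{-2N-1}.\]
By Lemma \ref{tools}(ii), $\|e^{-LH}\eta\|^2\leq CL^{-2N-1}+3e^{-L/2}$. For large $L$ this is at most $\frac14L^{-2N}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHR} H. Araki, K. Hepp and D. Ruelle, \emph{On the asymptotic behaviour of Wightman functions in space-like directions}, Helv. Phys. Acta \textbf{35} (1962), 164--174.

\bibitem{Ba} K. Baumann, \emph{On relativistic irreducible quantum fields fulfilling CCR}, J. Math. Phys. \textbf{28} (1987), 697--704.

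\bibitem{BW} J. J. Bisognano and E. H. Wichmann, \emph{On the duality condition for quantum fields}, J. Math. Phys. \textbf{17} (1976), 303--321.

\bibitem{Bj} J. D. Bjorken, \emph{Applications of the chiral $U(6)\otimes U(6)$ algebra of current densities}, Phys. Rev. \textbf{148} (1966), 1467--1478.

\bibitem{Bu} D. Buchholz, \emph{Harmonic analysis of local operators}, Comm. Math. Phys. \textbf{129} (1990), 631--641.

\bibitem{BDL} D. Buchholz, S. Doplicher and R. Longo, \emph{On Noether's theorem in quantum field theory}, Ann. Physics \textbf{170} (1986), 1--17.

\bibitem{BV} D. Buchholz and R. Verch, \emph{Scaling algebras and renormalization group in algebraic quantum field theory}, Rev. Math. Phys. \textbf{7} (1995), 1195--1239.

\bibitem{GGV} I. M. Gelfand, M. I. Graev and A. M. Vershik, \emph{Representations of the group of smooth mappings of a manifold $X$ into a compact Lie group}, Compositio Math. \textbf{35} (1977), 299--334.

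\bibitem{HM} P. Hekmati and J. Mickelsson, \emph{Fractional loop group and twisted K-theory}, Comm. Math. Phys. \textbf{299} (2010), 741--763.

\bibitem{JN} B. Janssens and K.-H. Neeb, \emph{Positive energy representations of gauge groups I: Localization}, arXiv:2108.03501.

\bibitem{La} E. Langmann, \emph{Fermion current algebras and Schwinger terms in $(3+1)$-dimensions}, Comm. Math. Phys. \textbf{162} (1994), 1--32.

\bibitem{LWZ} T. D. Lee, S. Weinberg and B. Zumino, \emph{Algebra of fields}, Phys. Rev. Lett. \textbf{18} (1967), 1029--1032.

\bibitem{MR} J. Mickelsson and S. G. Rajeev, \emph{Current algebras in $d+1$ dimensions and determinant bundles over infinite-dimensional Grassmannians}, Comm. Math. Phys. \textbf{116} (1988), 365--400.

\bibitem{Pi} D. Pickrell, \emph{On the Mickelsson-Faddeev extension and unitary representations}, Comm. Math. Phys. \textbf{123} (1989), 617--625.

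\bibitem{PSV} D. Poland, D. Simmons-Duffin and A. Vichi, \emph{Carving out the space of 4D CFTs}, arXiv:1109.5176.

\bibitem{Po} R. T. Powers, \emph{Absence of interaction as a consequence of good ultraviolet behavior in the case of a local Fermi field}, Comm. Math. Phys. \textbf{4} (1967), 145--156.

\bibitem{PS} A. Pressley and G. Segal, \emph{Loop Groups}, Oxford University Press, 1986.

\bibitem{RvD} M. A. Rieffel and A. van Daele, \emph{A bounded operator approach to Tomita-Takesaki theory}, Pacific J. Math. \textbf{69} (1977), 187--221.

\bibitem{SS} D. Shale and W. F. Stinespring, \emph{Spinor representations of infinite orthogonal groups}, J. Math. Mech. \textbf{14} (1965), 315--322.

\bibitem{Su} H. Sugawara, \emph{A field theory of currents}, Phys. Rev. \textbf{170} (1968), 1659--1662.

\end{thebibliography}

\end{document}
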